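\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{Rem}[teor]{Remark}

\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Spv}{\mathrm{Spv}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\width}{width}

\title{A Br\"ocker-Scheiderer theorem for Zariski-Riemann spaces and valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a valuation domain with quotient field $K$, and let $F$ be an extension of $K$ of transcendence degree $n$. We prove that every constructible set of extensions of $V$ to $F$ can be described by a number of inequalities $w(f)\geq w(g)$ that depends only on $n$. Membership in the set is decided by $n+1$ successive inequalities, which is optimal, and the set is a Boolean combination of $2n+1$ fixed ones. A bound of the same kind holds in every Zariski-Riemann space of finite dimension. When $K$ is algebraically closed and $V\neq K$, we deduce that membership in any definable subset of $K^n$ is decided by $n+2$ inequalities, and we show that the number of atomic formulas needed to define these sets has order of growth exactly $n^2$.\\

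\noindent MSC Primary 13A18, 12J20, 03C60.
\end{abstract}

\section{Introduction}

Let $V$ be a valuation domain with quotient field $K$, and let $F$ be an extension of $K$. The topology of the Zariski-Riemann space $\Zar(F|V)$ is generated by the sets $B(\phi)=\{W\mid \phi\in W\}$, and the finite Boolean combinations of these sets are called \emph{constructible}. For $F=K(X)$, such sets can be analyzed through balls and annuli. Peruginelli and Spirito \cite{PS} did so in order to compare the Zariski and the constructible topologies on the valuation domains associated to pseudo-convergent sequences; on the model-theoretic side, Holly \cite{Holly} gave a canonical form for definable sets in one variable. In several variables no such explicit description is available, and a basic question is how many functions it takes to describe a constructible set.

For orderings, this question is answered by a celebrated theorem of Br\"ocker and Scheiderer \cite{Br84,Br91,Sch}. On a real affine variety of dimension $n$, any finite system of strict polynomial inequalities is equivalent to a system of $n$ of them, and every semialgebraic set can be described by a number of polynomials that depends only on $n$. Valuation spectra were developed in close analogy with real spectra \cite{HK}; $p$-adic variants were considered in \cite{BS}, and the valued counterpart of the bounds on the number of sign conditions was proved by Basu and Patel \cite{BP}. However, we know of no counterpart of the Br\"ocker-Scheiderer theorem for the constructible subsets of a Zariski-Riemann space, or for the definable sets of an algebraically closed valued field.

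In this paper we prove such a theorem, for valuations of any rank and in any characteristic. We measure a constructible set in two ways. Its \emph{width} is the least number of inequalities of which it is a Boolean combination. Its \emph{depth} is the least number of inequalities that decide membership in it, when each one may be chosen according to the previous answers.

In Section \ref{sect:noeth} we show that, if $F$ has transcendence degree $n$ over $K$, every constructible set of extensions of $V$ to $F$ has a normal form, which exhibits it as a disjoint union of $n+1$ sets, each defined by $n+1$ conditions. In particular, its depth is at most $n+1$ (Theorem \ref{teor:normal}). We then show that its width is at most $2n+1$ (Theorem \ref{teor:width}). In Section \ref{sect:general} we treat an arbitrary space $\Zar(L|D)$ of finite dimension $d$, with no Noetherian hypothesis: every nonempty quasi-compact open set consists of the domains that contain a majority of $2d+1$ suitable elements (Theorem \ref{teor:median}), and every constructible set has width at most $(d+1)(2d+1)$ (Corollary \ref{cor:general}). Section \ref{sect:lower} contains the lower bounds: the depth $n+1$ is attained whenever $V\neq K$ and $n\geq1$ (Theorem \ref{teor:lowdepth}), and some open sets cannot be obtained from fewer than $2n-1$ sets $B(\phi)$ by unions and intersections (Theorem \ref{teor:lowopen}).

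In Section \ref{sect:definable} we pass to the definable subsets of $K^n$, where $K$ is algebraically closed and $V\neq K$. The largest depth is now $n+1$ or $n+2$. The largest width, on the other hand, is no longer linear: it lies between $n(n-1)/2$ and $(n+1)(n+2)$ (Corollary \ref{cor:ACVF}). Finally, in Section \ref{sect:rational} we consider the limits of $K$-rational points, and we give a quantitative version, in any number of variables, of the comparison made in \cite{PS}. We do not determine the exact value of the largest width in Theorem \ref{teor:width} or in Corollary \ref{cor:ACVF}; in both cases our bounds differ asymptotically by a factor of $2$.

Some of our tools are adapted from other contexts. Lemma \ref{lemma:kron} is a graded form of the Kronecker-Heitmann theorem \cite{Heit}, and we follow Coquand's proof \cite{Coq}. The majority argument is modeled on Ostrand's coverings \cite{Ost}, and the count of dimensions in Theorem \ref{teor:width} is akin to the one used for separating invariants \cite{DK}. Lower bounds for the depth over the reals go back to Rabin \cite{Rabin,MPR}.

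\section{Background and notation}\label{sect:background}

In what follows, $V$ is a valuation domain of arbitrary rank, with quotient field $K$, maximal ideal $M$, residue field $k$ and valuation $v$. The valuation and the maximal ideal of another valuation domain $W$ are denoted by $w$ and $M_W$.

If $D$ is a subring of a field $L$, then $\Zar(L|D)$ is the set of valuation domains of $L$ containing $D$. We put $B(\phi_1,\ldots,\phi_r)=\bigcap_i B(\phi_i)$, and we agree that $B(\infty)=\emptyset$. This is a spectral space, and so its constructible topology is compact and Hausdorff \cite{Hoch}. The specializations of $W$ are the domains $W'\subseteq W$; they are the preimages of the valuation domains of $W/M_W$ that contain the image of $D$. The \emph{dimension} of a spectral space is the supremum of the lengths of its chains of specializations.

If $F$ is an extension of $K$ of transcendence degree $n$, we denote by $\Zar_v(F)$ the closed subspace of $\Zar(F|V)$ formed by the $W$ such that $W\cap K=V$. Its dimension is at most $n$, because a proper specialization lowers the transcendence degree of the residue field over $k$. We say that $W\in\Zar_v(F)$ is \emph{Gaussian} for a transcendence basis $x_1,\ldots,x_n$ if $W$ contains the $x_i$ and their residues are algebraically independent over $k$. Any extension to $F$ of the Gauss valuation of $K(x_1,\ldots,x_n)$ has this property.

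More generally, if $A$ is a $K$-algebra, $\Spv(A|v)$ is the set of equivalence classes of valuations on $A$ that extend $v$, where nonzero elements may have value $\infty$. Thus $\Spv(F|v)=\Zar_v(F)$. In any of these spaces, an \emph{inequality} is a set of the form
\begin{equation*}
B(f:g)=\{w\mid w(f)\geq w(g)\},
\end{equation*}
and a \emph{condition} is an inequality or its complement. A set is \emph{constructible} if it is a finite Boolean combination of inequalities. Over a field, the inequalities are exactly the sets $B(\phi)$, with $\phi=\infty$ allowed.

\begin{Def}
Let $C$ be a constructible set. We denote by $\width(C)$ the least $m$ such that $C$ is a Boolean combination of $m$ inequalities. A \emph{decision tree} for $C$ is a procedure that asks successively whether $w$ satisfies certain inequalities, each depending only on the previous answers, and then states correctly whether $w\in C$. We denote by $\depth(C)$ the least $m$ such that some decision tree for $C$ never asks more than $m$ questions.
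\end{Def}

Clearly, $\depth(C)\leq\width(C)$. To avoid repetitions, we let $(\Sigma,A,D,d)$ stand for either of the following data, where $d$ is finite:
\begin{enumerate}[(A),noitemsep]
\item $A=L$ is a field, and $\Sigma=\Zar(L|D)$ has dimension at most $d$;
\item $D=V$ and $\Sigma=\Spv(A|v)$, where $A$ is a finitely generated $K$-algebra of dimension at most $d$, or a field of transcendence degree at most $d$ over $K$.
\end{enumerate}
By the \emph{Noetherian case} we mean either (B), or (A) with $\Spec D$ a Noetherian topological space.

Let $h_0,\ldots,h_N\in A$ generate the unit ideal, and let $G=D[h_0T,\ldots,h_NT]\subseteq A[T]$, graded by the degree in $T$. A \emph{form} is a homogeneous element $aT^e$ of $G$ with $e>0$; we usually write $a$ for it. A form \emph{vanishes} at a point of $\Proj G$ if it belongs to the corresponding prime, and $Z(a_1,\ldots,a_r)$ is the set of common zeros of $a_1,\ldots,a_r$. Replacing forms by powers does not change their zeros, and so we can always make finitely many forms have the same degree. We shall use homogeneous prime avoidance \cite[Tag 00JS]{Stacks}: given a closed set and finitely many points outside it, some form vanishes on the closed set and at none of the points.

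For $w\in\Sigma$, let $\mu(w)=\min_jw(h_j)<\infty$. The elements $aT^e\in G$ with $w(a)>e\mu(w)$ generate a point $c(w)$ of $\Proj G$, the \emph{center} of $w$. For every form $a$ of degree $e$,
\begin{equation}\label{eq:center}
w(a)\geq e\mu(w),\text{ with equality if and only if }c(w)\notin Z(a).
\end{equation}
We put $X=\Proj G$ in case (A) and $X=\Proj(G/MG)$ in case (B). In both cases, $X$ is a closed subset of $\Proj G$ containing all the centers.

\begin{lemma}\label{lemma:dim}
We have $\dim X\leq d$. In the Noetherian case, $X$ is a Noetherian space.
\end{lemma}
\begin{proof}
In case (A), $X$ is covered by the spectra of the subrings $D[h_0/h_j,\ldots,h_N/h_j]$ of $L$, for $h_j\neq0$. A finite chain of primes of such a ring is the contraction of a chain of primes of a valuation domain of $L$ containing it \cite[Corollary 19.7]{Gil}, and so its length is at most $d$. A finitely generated algebra over a ring with Noetherian spectrum has Noetherian spectrum \cite{OP}.

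In case (B), $X$ is a projective scheme over $k$. The component $G_e$ is a finitely generated torsion-free $V$-module, and hence it is free. Therefore $\dim_kG_e/MG_e=\dim_KKG_e$. This is $O(e^d)$, since $KG_e$ is spanned by monomials of degree $e$ in $h_0,\ldots,h_N$. Thus the Hilbert polynomial of $X$ has degree at most $d$.
\end{proof}

We call a constructible set \emph{unimodular} if it is a Boolean combination of inequalities $B(f_i:g_i)$ with $f_iA+g_iA=A$. When $A$ is a field, every constructible set is unimodular.

\begin{lemma}\label{lemma:model}
If $C\subseteq\Sigma$ is unimodular, then $h_0,\ldots,h_N$ can be chosen so that $C=c^{-1}(C')$ for some constructible subset $C'$ of $X$.
\end{lemma}
\begin{proof}
Take as the $h_j$ all the products $\prod_ip_i$ with $p_i\in\{f_i,g_i\}$. Then $w(f_i)\geq w(g_i)$ if and only if some product with $p_i=g_i$ has value $\mu(w)$. By \eqref{eq:center}, this says that $c(w)$ is not a common zero of these products.
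\end{proof}

\section{A normal form for constructible sets}\label{sect:noeth}

In this section we are in the Noetherian case, $C$ is a unimodular subset of $\Sigma$, and $X$ and $C'$ are given by Lemma \ref{lemma:model}. Both theorems apply, in particular, to every constructible subset of $\Zar_v(F)$, with $d$ equal to the transcendence degree of $F$ over $K$.

\begin{teor}\label{teor:normal}
There are $f_0,\ldots,f_d,g_0,\ldots,g_d\in A$ such that, for every $w\in\Sigma$, if $j$ is the least index for which $w(f_j)$ is minimal, then
\begin{equation*}
w\in C\iff w(f_j)\geq w(g_j).
\end{equation*}
In particular, $C$ is a disjoint union of $d+1$ sets, each defined by $d+1$ conditions, and $\depth(C)\leq d+1$.
\end{teor}
\begin{proof}
We construct closed sets $X=X_0\supseteq X_1\supseteq\cdots$ with $\dim X_j\leq d-j$. Suppose that $X_j$ is given. Since $C'$ is constructible, the boundary of $C'\cap X_j$ in $X_j$ contains no generic point of $X_j$. Choose a form $s_j$ that vanishes on this boundary and at no generic point of $X_j$, and let $X_{j+1}=X_j\cap Z(s_j)$. Note that $X_{d+1}=\emptyset$.

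The set $L_j=X_j\setminus X_{j+1}$ is closed in the affine scheme $\Spec G_{(s_j)}$. By the choice of $s_j$, its subsets $L_j\cap C'$ and $L_j\setminus C'$ are closed as well. As they are disjoint, some element $a_j/s_j^e$ of $G_{(s_j)}$, with $e\geq1$, is equal to $1$ on the former and to $0$ on the latter. Let $f_j$ be a power of $s_j$ and $g_j$ a power of $a_j$, chosen so that all these forms have the same degree.

Let $w\in\Sigma$, and let $j$ be the index such that $c(w)\in L_j$. Then $f_0,\ldots,f_{j-1}$ vanish at $c(w)$, while $f_j$ does not. By \eqref{eq:center}, $j$ is the least index for which $w(f_j)$ is minimal. Moreover, $w(f_j)\geq w(g_j)$ if and only if $g_j$ does not vanish at $c(w)$, that is, if and only if $c(w)\in C'$.

The index $j$ is characterized by the $d$ conditions $w(f_i)>w(f_j)$ for $i<j$ and $w(f_i)\geq w(f_j)$ for $i>j$. It can also be found with $d$ questions, by comparing each of $f_1,\ldots,f_d$ in turn with the first element of least value among the preceding ones. The last two claims follow.
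\end{proof}

The decision tree just obtained uses about $d^2/2$ different inequalities. To get a linear bound for the width we argue with pairs of points.

\begin{teor}\label{teor:width}
We have $\width(C)\leq 2d+1$.
\end{teor}
\begin{proof}
By a \emph{test} we mean a pair $(t,s)$ of forms of the same degree. It \emph{separates} two points of $X$ if $s$ does not vanish at one of them, while at the other one $s$ vanishes and $t$ does not. In this case, by \eqref{eq:center}, $B(t:s)$ contains all the valuations centered at the first point and none of those centered at the second. Hence it is enough to find $2d+1$ tests such that every pair in $C'\times(X\setminus C')$ is separated by one of them.

Let $\delta(x)$ be the dimension of the closure of $x\in X$. We claim that, for $0\leq j\leq 2d+1$, there are at most $j$ tests and a finite set $P_j\subseteq X\times X$ such that:
\begin{itemize}[noitemsep]
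\item[-] $\delta(x)+\delta(y)\leq 2d-j$ for every $(x,y)\in P_j$;
\item[-] every pair in $C'\times(X\setminus C')$ that is not separated by these tests is, coordinate by coordinate, a specialization of a pair in $P_j$.
\end{itemize}
This proves the theorem, because $P_{2d+1}$ must be empty. For $j=0$, we take the pairs of generic points of $X$.

Suppose that the claim holds for some $j\leq 2d$, and let $\sigma=2d-j$. A constructible subset of $X$ is contained in the closure of finitely many of its points. Applying this to $C'\cap\overline{\{x\}}$ and to $\overline{\{y\}}\setminus C'$, for $(x,y)\in P_j$, we can assume that $P_j\subseteq C'\times(X\setminus C')$.

Consider the pairs $(x,y)\in P_j$ with $\delta(x)+\delta(y)=\sigma$. If $\delta(x)\geq\delta(y)$, call $x$ \emph{high} and $y$ \emph{low}; otherwise, call $y$ high and $x$ low. A high point has $\delta\geq\sigma/2$, and if equality holds it belongs to $C'$. A low point has $\delta\leq\sigma/2$, and if equality holds it does not belong to $C'$. It follows that no high point lies in the closure of a low point. Therefore there is a form $s$ that vanishes at all the low points and at no high point. Let $t$ be a form that vanishes at no low point, and make the two degrees equal.

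Take one of the pairs under consideration, with high point $\xi$ and low point $\eta$. If $\xi'$ and $\eta'$ are specializations of $\xi$ and $\eta$, then $(t,s)$ separates them unless $\xi'\in Z(s)$ or $\eta'\in Z(t)$. We replace the pair by the finitely many pairs obtained by substituting a generic point of $\overline{\{\xi\}}\cap Z(s)$ for $\xi$, or a generic point of $\overline{\{\eta\}}\cap Z(t)$ for $\eta$. Each substitution lowers the sum of the dimensions. Doing this for all the pairs with sum $\sigma$, and keeping the others, we obtain $P_{j+1}$.
\end{proof}

For example, if $V$ has rank one, the space $\Zar(K(X_1)|V)$ studied in \cite{PS} has dimension $2$, and so each of its constructible subsets is a Boolean combination of five sets $B(\phi)$.

\section{Zariski-Riemann spaces of finite dimension}\label{sect:general}

We now drop the Noetherian hypothesis. Prime avoidance is no longer enough, since $X$ may have infinitely many generic points, and we replace it by the following lemma.

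\begin{lemma}\label{lemma:kron}
Let $Y$ be a closed subset of $\Proj G$ of dimension at most $d$. Given finitely many forms, there are $d+1$ forms that have the same common zeros in $Y$.
\end{lemma}
\begin{proof}
It is enough to reduce $d+2$ forms $a_0,\ldots,a_d,a$ to $d+1$. We show, by induction on $d\geq-1$, that there are forms $c_0,\ldots,c_d$ with $Z(c_i,a)=Z(a_i,a)$ for every $i$ and $Y\cap Z(c_0,\ldots,c_d)\subseteq Z(a)$. If $d=-1$, then $Y$ is empty and there is nothing to prove.

Let $\mathfrak a$ be the intersection of the primes in $Y$, let $\mathfrak b=(\mathfrak a:a_0)$, and let $Y'\subseteq Y$ be the closed set defined by the homogeneous ideal $\mathfrak b+a_0G$. If $\mathfrak p$ is a generic point of $Y$, then $(G/\mathfrak a)_{\mathfrak p}$ is a field, and so $a_0\in\mathfrak p$ implies $\mathfrak b\nsubseteq\mathfrak p$. Thus $Y'$ contains no generic point of $Y$, and $\dim Y'\leq d-1$. Apply the inductive hypothesis to $Y'$ and $a_1,\ldots,a_d,a$, obtaining $c_1,\ldots,c_d$.

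As $a$ has positive degree, it belongs to every homogeneous prime of $G$ that contains $\mathfrak b,a_0,c_1,\ldots,c_d$. Hence there are $e\geq1$ and a form $b\in\mathfrak b$ such that $a^e-b\in(a_0,c_1,\ldots,c_d)$. Let $c_0=a_0^\alpha+(ab)^\beta$, where $\alpha,\beta\geq1$ make this element homogeneous. Then $Z(c_0,a)=Z(a_0,a)$. At every point of $Y$, one of $a_0$ and $b$ vanishes; so, at a point of $Y\cap Z(c_0,\ldots,c_d)$, both $a_0$ and $ab$ vanish. Since $a^{e+1}-ab\in(a_0,c_1,\ldots,c_d)$, so does $a$.
\end{proof}

\begin{lemma}\label{lemma:ostrand}
For every $m\geq d+1$ there are forms $s_1,\ldots,s_m$ such that at most $d$ of them vanish at each point of $X$.
\end{lemma}
\begin{proof}
For $m=d+1$, apply Lemma \ref{lemma:kron} to the forms $h_0,\ldots,h_N$, which have no common zero. Suppose that $s_1,\ldots,s_m$ are given, all of the same degree, and let $s_{m+1}$ be their elementary symmetric polynomial of degree $m-d$. At a point where exactly $d$ of $s_1,\ldots,s_m$ vanish, exactly one term of $s_{m+1}$ does not vanish, and hence neither does $s_{m+1}$.
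\end{proof}

\begin{teor}\label{teor:median}
Let $\Sigma$ be either a space $\Zar(L|D)$ of dimension at most $d$, or a space $\Zar_v(L)$ with $L$ of transcendence degree at most $d$ over $K$.
\begin{enumerate}[(a)]
\item Let $f_1,\ldots,f_r,g_1,\ldots,g_{r'}\in L^\ast$, and let $\rho(W)=\min_iw(f_i)-\min_jw(g_j)$. There are an integer $e\geq1$ and $\phi_1,\ldots,\phi_{2d+1}\in L^\ast$ such that, for every $W\in\Sigma$, $e\rho(W)$ is the median of $w(\phi_1),\ldots,w(\phi_{2d+1})$.
\item If $U\subseteq\Sigma$ is a nonempty quasi-compact open set, there are $\phi_1,\ldots,\phi_{2d+1}\in L^\ast$ such that $W\in U$ if and only if $W$ contains at least $d+1$ of them.
\end{enumerate}
\end{teor}
\begin{proof}
(a) Apply Lemma \ref{lemma:ostrand} twice, taking as the $h_j$ first the $f_i$ and then the $g_j$. We obtain forms $t_1,\ldots,t_{2d+1}$ and $s_1,\ldots,s_{2d+1}$, which we can take of the same degree $e$. We can also assume that they are nonzero, since a zero form can be replaced by a copy of a nonzero one from the same list. By \eqref{eq:center}, we have $w(t_l)\geq e\min_iw(f_i)$, with equality for all but at most $d$ indices $l$, and likewise for the $s_l$. Let $\phi_l=t_l/s_l$. Then $w(\phi_l)>e\rho(W)$ for at most $d$ indices, and $w(\phi_l)<e\rho(W)$ for at most $d$ indices.

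(b) Let $\alpha,\beta,\alpha',\beta'$ be functions of the form $\min_iw(f_i)$. Such functions are closed under sums and minima, and
\begin{equation*}
\min(\alpha-\beta,\alpha'-\beta')=\min(\alpha+\beta',\alpha'+\beta)-(\beta+\beta').
\end{equation*}
Hence the functions $\rho$ of part (a) are closed under minima; being closed under change of sign, they are also closed under maxima. Since $U$ is a finite union of finite intersections of sets $B(\phi)$ with $\phi\in L^\ast$, we have $U=\{W\mid\rho(W)\geq0\}$ for one of these functions. The claim follows from (a).
\end{proof}

The next lemma is a version of Hausdorff's difference chains (see \cite{BGKS}); we include a proof.

\begin{lemma}\label{lemma:difference}
In a spectral space $\Sigma$ of dimension at most $d$, every constructible set $C$ is a Boolean combination of $d+1$ quasi-compact open sets.
\end{lemma}
\begin{proof}
Given a finite family $\mathcal L$ of quasi-compact open sets, write $x\preceq y$ if every member of $\mathcal L$ containing $y$ contains $x$. Call a chain $x_1\preceq\cdots\preceq x_m$ \emph{alternating} if $x_i\in C$ exactly for $i$ odd. The alternating chains with $d+2$ terms form a closed subset of $\Sigma^{d+2}$, for the product of the constructible topologies, and this subset shrinks as $\mathcal L$ grows. An element common to all these subsets would be a chain of $d+1$ proper specializations. By compactness, we can thus fix an $\mathcal L$ for which the subset is empty.

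Let $a(x)\leq d+1$ be the largest number of terms of an alternating chain whose last term is $\preceq x$, with $a(x)=0$ if there is no such chain. Since $x$ cannot be appended to a longest chain, $x\in C$ if and only if $a(x)$ is odd. For $1\leq j\leq d+1$, the set $\{x\mid a(x)<j\}$ is downward closed under $\preceq$. Hence it is a finite union of intersections of members of $\mathcal L$, and it is quasi-compact and open.
\end{proof}

\begin{cor}\label{cor:general}
Let $D$ be any subring of a field $L$. If $\Zar(L|D)$ has finite dimension $d$, each of its constructible subsets has width at most $(d+1)(2d+1)$.
\end{cor}
\begin{proof}
Combine Lemma \ref{lemma:difference} and Theorem \ref{teor:median}(b).
\end{proof}

\section{Lower bounds}\label{sect:lower}

In this section, $F$ is any extension of $K$ of transcendence degree $n\geq1$, and $x_1,\ldots,x_n$ is a transcendence basis.

\begin{lemma}\label{lemma:escape}
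Let $W\in\Zar_v(F)$ be Gaussian for $x_1,\ldots,x_n$, and let $\phi_1,\ldots,\phi_m\in W$, with $m\leq n-1$. Then $W$ has a specialization that belongs to $B(\phi_1,\ldots,\phi_m)$ but not to $B(x_1,\ldots,x_n)$.
\end{lemma}
\begin{proof}
In the residue field of $W$, some $\overline{x}_i$ is transcendental over $k[\overline\phi_1,\ldots,\overline\phi_m]$. Hence some valuation domain of the residue field contains this ring and does not contain $\overline{x}_i$. Its preimage in $W$ is the required specialization.
\end{proof}

\begin{teor}\label{teor:lowdepth}
If $v$ is nontrivial, the largest depth of a constructible subset of $\Zar_v(F)$ is exactly $n+1$. In particular, the largest width lies between $n+1$ and $2n+1$.
\end{teor}
\begin{proof}
The upper bounds are Theorems \ref{teor:normal} and \ref{teor:width}. Let $0\neq\pi\in M$, and consider the transcendence bases $x=(x_1,\ldots,x_n)$ and $y=(\pi x_1,x_2,\ldots,x_n)$. Let $W_1$ be Gaussian for $x$ and $W_2$ be Gaussian for $y$. The element $\pi x_1^2$ belongs to $M_{W_1}$ and not to $W_2$. Thus $O=B(\pi x_1^2)$ contains every specialization of $W_1$ and no specialization of $W_2$. Let
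\begin{equation*}
C=\bigl(O\cap B(x)\bigr)\cup\bigl(\Zar_v(F)\setminus(O\cup B(y))\bigr).
\end{equation*}
A specialization of $W_1$ is in $C$ if and only if it is in $B(x)$, while a specialization of $W_2$ is in $C$ if and only if it is not in $B(y)$. In particular, $W_1\in C$ and $W_2\notin C$.

Suppose that $C$ has a decision tree that asks at most $n$ questions, each of the form ``$\phi\in W$?''. The answers for $W_1$ and $W_2$ cannot all agree, and so one of the two, say $W_i$, gets a negative answer at some step. Hence it gets at most $n-1$ positive answers. By Lemma \ref{lemma:escape}, there is a $W'\subseteq W_i$ that contains the corresponding functions, and such that exactly one of $W'$ and $W_i$ is in $C$. A function that is not in $W_i$ is not in $W'$. Therefore $W'$ and $W_i$ get the same answers, a contradiction.
\end{proof}

We now show that the number $2n+1$ in Theorem \ref{teor:median}(b) exceeds the optimal one by at most $2$, even if the majority is replaced by an arbitrary expression in unions and intersections.

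\begin{teor}\label{teor:lowopen}
Let $U\subseteq\Zar_v(F)$ be the quasi-compact open set formed by the $W$ that contain all the $x_i$ and in which some $x_i$ is a unit. If $U$ is obtained from $B(\phi_1),\ldots,B(\phi_m)$ by unions and intersections, then $m\geq2n-1$.
\end{teor}
\begin{proof}
Suppose that $m\leq 2n-2$, and let $P(W)=\{i\mid\phi_i\notin W\}$. By hypothesis,
\begin{equation}\label{eq:monotone}
W\in U\text{ and }P(W')\subseteq P(W)\quad\Longrightarrow\quad W'\in U.
\end{equation}
Let $W_0$ be Gaussian for $x_1,\ldots,x_n$, with residue field $E$, and choose a specialization $W_1$ of $W_0$ whose maximal ideal contains all the $x_i$; thus $W_1\notin U$. Let $J$ be a subset of $P(W_1)$ of cardinality $\min(n-1,|P(W_1)|)$, and let $y_j=1/\phi_j\in M_{W_1}$ for $j\in J$.

The ring $R=k[\overline x_1,\ldots,\overline x_n,\overline y_j\mid j\in J]\subseteq E$ is a finitely generated domain of dimension $n$. Its generators lie in the image of $M_{W_1}$, and so they generate a maximal ideal $\mathfrak n$, of height $n$. By Krull's height theorem, there is a prime $\mathfrak p\subsetneq\mathfrak n$ containing all the $\overline y_j$; it cannot contain all the $\overline x_i$ too. Let $W_2\subseteq W_0$ be the preimage of a valuation domain of $E$ dominating $R_{\mathfrak p}$. Then $W_2\in U$ and $J\cup P(W_0)\subseteq P(W_2)$.

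By \eqref{eq:monotone} we have $J\neq P(W_1)$. Hence $|J|=n-1$, and at most $n-1$ indices lie outside $J\cup P(W_0)$. By Lemma \ref{lemma:escape}, there is a $W_3\notin U$ containing the corresponding $\phi_i$. But then $P(W_3)\subseteq P(W_2)$, against \eqref{eq:monotone}.
\end{proof}

\section{Definable sets in algebraically closed valued fields}\label{sect:definable}

When $A$ is not a field, the two sides of an inequality can have common zeros, and a constructible set need not be unimodular. We deal with this by induction on the dimension.

\begin{teor}\label{teor:spv}
Let $A$ be a finitely generated $K$-algebra of dimension at most $n$, and let $C\subseteq\Spv(A|v)$ be constructible. Then:
\begin{enumerate}[(a),noitemsep]
\item $\depth(C)\leq n+2$;
\item $\width(C)\leq(n+1)(n+2)$;
\item $C$ is a disjoint union of at most $(n+1)(n+2)/2$ sets, each defined by at most $n+2$ conditions.
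\end{enumerate}
\end{teor}
\begin{proof}
We use induction on $n$; the case $n=-1$, in which $A=0$, is trivial. Let $C$ be a Boolean combination of the $B(f_i:g_i)$, and let $Y_i\subseteq\Spec A$ be the set of common zeros of $f_i$ and $g_i$. The boundary of $Y_i$ contains no minimal prime. Hence there is a $u\in A$ that vanishes on all these boundaries and belongs to no minimal prime. The inequality $B(u:0)$ is the set $\Spv(A/uA|v)$, where $\dim A/uA\leq n-1$, and its complement is $\Spv(A_u|v)$.

In $\Spec A_u$ each $Y_i$ is both open and closed, and so there is an idempotent $e_i\in A_u$ equal to $1$ on $Y_i$ and to $0$ elsewhere. The elements $f_i+e_i$ and $g_i+e_i$ generate the unit ideal of $A_u$. Furthermore, they define the same inequality as $f_i$ and $g_i$: both inequalities hold when the support of $w$ is in $Y_i$, and otherwise $w(e_i)=\infty$. Thus $C\cap\Spv(A_u|v)$ is unimodular, and Theorems \ref{teor:normal} and \ref{teor:width} apply to it with $d=n$. Multiplying both sides by a power of $u$, we can write each of the resulting inequalities with elements of $A$.

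We apply the inductive hypothesis to $C\cap\Spv(A/uA|v)$, and we use $B(u:0)$ to distinguish between the two parts. The depth is then at most $1+(n+1)$, and the width is at most $1+(2n+1)+n(n+1)=(n+1)(n+2)$. Finally, $C$ is a disjoint union of at most $(n+1)+n(n+1)/2$ sets, each defined by at most $1+(n+1)$ conditions.
\end{proof}

In the proof of (b), each dimension contributes its own inequalities. We show that this cannot be avoided. The main point is that, in a suitable finite family of constructible sets, some member is not simplified by any given list of auxiliary inequalities.

Suppose that $v$ is nontrivial and $k$ is infinite, and fix $e\geq1$ and $q\geq2$. Let $0\neq\pi\in M$, and let $a_1,\ldots,a_q\in V$ have distinct residues. We define valuation domains
\begin{equation}\label{eq:forest}
W(i_0,\ldots,i_j)\in\Zar_v(K(X_1,\ldots,X_e)),\qquad 0\leq j\leq e,\quad 1\leq i_0,\ldots,i_j\leq q,
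\end{equation}
as follows. The domain $W(i_0)$ is Gaussian for $\pi^{i_0}X_1,X_2,\ldots,X_e$; let $z_1,\ldots,z_e$ be the residues of these elements. For $j\geq1$, the domain $W(i_0,\ldots,i_{j-1})$ has residue field $k(z_j,\ldots,z_e)$, and $W(i_0,\ldots,i_j)$ is the preimage of the $(z_j-\overline a_{i_j})$-adic valuation domain of this field. These domains are pairwise distinct, since the overrings of a valuation domain form a chain. We call \emph{siblings} those whose indices differ only in the last place.

\begin{lemma}\label{lemma:family}
Suppose that $v$ is nontrivial and $k$ is infinite, and let $e\geq1$ and $m\geq0$. There is a finite family $\Lambda$ of constructible subsets of $\Zar_v(K(X_1,\ldots,X_e))$ with the following property: given any $m$ inequalities, some member of $\Lambda$ is not a Boolean combination of them and of $e$ further inequalities.
\end{lemma}
\begin{proof}
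Let $\mathcal F$ be the finite set \eqref{eq:forest}, with $q=2^m+1$. Since the constructible topology is Hausdorff and has a basis of constructible sets, there is a finite family $\Lambda$ whose traces on $\mathcal F$ are all the subsets of $\mathcal F$.

Given $m$ inequalities, choose in each class of $q$ siblings two domains that satisfy exactly the same ones. Let $\lambda\in\Lambda$ contain exactly one domain from each chosen pair. Suppose that $\lambda$ is a Boolean combination of the given inequalities and of $B(\psi_1),\ldots,B(\psi_r)$, and let $P(W)=\{i\mid\psi_i\notin W\}$. Then $P$ takes different values on the two members of each chosen pair. In particular, $P(W(i_0))\neq\emptyset$ for some $i_0$. For $j\geq1$, the sets $P(W(i_0,\ldots,i_{j-1},i))$ all contain $P(W(i_0,\ldots,i_{j-1}))$, and they are not all equal; so one of them contains it strictly. By induction, $|P(W(i_0,\ldots,i_e))|\geq e+1$ for suitable indices, and hence $r\geq e+1$.
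\end{proof}

\begin{teor}\label{teor:quadratic}
Suppose that $v$ is nontrivial and $k$ is infinite, and let $n\geq2$. Then some constructible subset of $\Spv(K[X_1,\ldots,X_n]|v)$ has width at least $n(n-1)/2$.
\end{teor}
\begin{proof}
Let $m=n(n-1)/2-1$. If $H$ is a linear subspace of $K^n$, we denote its function field by $K(H)$, and we identify $\Zar_v(K(H))$ with the set of valuations whose support is the ideal of $H$.

We construct finite families $\mathcal H_e$ of linear subspaces of dimension $e$, for $1\leq e\leq n-1$, and a constructible set $C_H\subseteq\Zar_v(K(H))$ for each member $H$. The family $\mathcal H_1$ consists of a single line $H_1$, and $C_{H_1}$ is any nonempty proper constructible set. Let $H\in\mathcal H_e$ with $e\leq n-2$, and let $\Lambda_H$ be the family given by Lemma \ref{lemma:family} for $K(H)$ and $m$. For each $\lambda\in\Lambda_H$, choose a subspace $H_\lambda\supset H$ of dimension $e+1$. There are infinitely many choices, so we can take all these subspaces distinct as $H$ and $\lambda$ vary; they form $\mathcal H_{e+1}$. A linear retraction $H_\lambda\to H$ gives an inclusion $K(H)\subset K(H_\lambda)$, and we set
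\begin{equation*}
C_{H_\lambda}=\{W\in\Zar_v(K(H_\lambda))\mid W\cap K(H)\in\lambda\}.
\end{equation*}

There is a constructible set $C$ whose trace on every $\Zar_v(K(H))$ is $C_H$. Indeed, write each $C_H$ with polynomials and list the subspaces by nondecreasing dimension; then decide whether $w\in C$ by the formula of the first subspace whose equations all have value $\infty$ under $w$.

Suppose that $C$ is a Boolean combination of $m$ inequalities $B(f_i:g_i)$. Call $i$ \emph{active} on $H$ if $f_i$ and $g_i$ do not both vanish identically on $H$. An inequality that is not active on $H$ holds on the whole of $\Zar_v(K(H))$; thus some index is active on $H_1$. We claim that every $H\in\mathcal H_e$, with $e\leq n-2$, is contained in some $H'\in\mathcal H_{e+1}$ having at least $e+1$ more active indices.

Choose $\lambda\in\Lambda_H$ as in Lemma \ref{lemma:family}, for the restrictions to $H$ of the $m$ inequalities, and let $H'=H_\lambda$. The order of vanishing along $H$ defines a place $K(H')\to K(H)\cup\{\infty\}$ that is the identity on $K(H)$. For $W\in\Zar_v(K(H))$, let $W^+$ be the preimage of $W$ under this place. Then $W^+\cap K(H)=W$, and so
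\begin{equation*}
W\in\lambda\iff W^+\in C.
\end{equation*}
If $i$ is not active on $H'$, the $i$-th inequality holds at every $W^+$. If $i$ is active on $H'$, it holds at $W^+$ if and only if $\psi_i\in W$, where $\psi_i\in K(H)\cup\{\infty\}$ is the image of $f_i/g_i$ under the place. If $i$ is already active on $H$, then $B(\psi_i)$ is just the restriction of $B(f_i:g_i)$ to $H$. Therefore $\lambda$ is a Boolean combination of these restrictions and of the sets $B(\psi_i)$, for $i$ active on $H'$ but not on $H$. By the choice of $\lambda$, there are at least $e+1$ such indices, and the claim is proved.

It follows that some member of $\mathcal H_{n-1}$ has at least $1+2+\cdots+(n-1)=m+1$ active indices, a contradiction.
\end{proof}

Suppose now that $K$ is algebraically closed and $v$ is nontrivial. By Robinson's theorem (see \cite[Theorem 7.1]{HHM}), the theory of such fields eliminates quantifiers in the language of rings with the relation $v(x)\geq v(y)$, and in particular it is model complete. Hence, taking $K$-points gives an isomorphism from the Boolean algebra of constructible subsets of $\Spv(K[X_1,\ldots,X_n]|v)$ onto that of the subsets of $K^n$ definable with parameters. Under this isomorphism, the inequalities are the sets defined by atomic formulas.

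\begin{cor}\label{cor:ACVF}
Let $K$ be an algebraically closed field with a nontrivial valuation, and let $n\geq1$.
\begin{enumerate}[(a)]
\item Every definable subset of $K^n$ is a disjoint union of at most $(n+1)(n+2)/2$ sets, each defined by at most $n+2$ conditions of the form $v(f(x))\geq v(g(x))$ or $v(f(x))<v(g(x))$, with $f,g\in K[X_1,\ldots,X_n]$.
\item The largest depth of a definable subset of $K^n$ is $n+1$ or $n+2$.
\item The least $N$ such that every definable subset of $K^n$ is a Boolean combination of $N$ atomic formulas satisfies $n(n-1)/2\leq N\leq(n+1)(n+2)$.
\end{enumerate}
\end{cor}
\begin{proof}
The upper bounds follow from Theorem \ref{teor:spv}, and the lower bound in (c) from Theorem \ref{teor:quadratic}. For the one in (b), note that the set of Theorem \ref{teor:lowdepth}, for $F=K(X_1,\ldots,X_n)$, is the trace of a constructible subset of $\Spv(K[X_1,\ldots,X_n]|v)$, and that a decision tree for the latter restricts to one for the former.
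\end{proof}

\section{Limits of rational points}\label{sect:rational}

Let $v$ be nontrivial, and let $F=K(X_1,\ldots,X_n)$ with $n\geq1$. We denote by $\mathcal R$ the set of the $W\in\Zar_v(F)$ with the following property: given $\phi_1,\ldots,\phi_r\in F$, there is a point $a\in K^n$ at which they are all defined, and such that $\phi_i(a)\in V$ if and only if $\phi_i\in W$. For $n=1$, the set $\mathcal R$ contains all the domains $V_E$ associated to pseudo-convergent sequences \cite[Theorem 3.8]{PS}. When $V$ is non-discrete of rank one, the Zariski and the constructible topologies agree on these domains exactly when $k$ is finite \cite[Proposition 6.11]{PS}. The same distinction appears in the width, in any number of variables.

\begin{prop}\label{prop:rational}
Let $b$ be the least integer such that the trace on $\mathcal R$ of every constructible set is a Boolean combination of $b$ sets $B(\phi)\cap\mathcal R$.
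\begin{enumerate}[(a),noitemsep]
\item If $k$ is finite or $M$ is principal, every such trace is a single set $B(\phi)\cap\mathcal R$.
\item If $k$ is infinite and $M$ is not principal, then $n+1\leq b\leq2n+1$.
\item If, in (b), $k$ is not algebraically closed, then $b=n+1$.
\end{enumerate}
\end{prop}
\begin{proof}
A Boolean identity among the conditions $\phi_i(a)\in V$ that holds for all $a\in K^n$ outside a hypersurface also holds among the sets $B(\phi_i)\cap\mathcal R$. We use some identities that are familiar from the theory of integer-valued rational functions (see \cite{CL}).

If $k$ is not algebraically closed, let $Q(x,y)$ be the homogenization of a nonconstant monic polynomial over $V$ with no root in $k$. Then $v(Q(x,y))=\deg Q\cdot\min(v(x),v(y))$ for $x,y\in K$. Hence, on $\mathcal R$ and for $\phi,\psi\in F^\ast$,
\begin{equation}\label{eq:collapse}
B(\phi)\cap B(\psi)=B(Q(\phi,\psi)),\qquad B(\phi)\cup B(\psi)=B\bigl(1/Q(1/\phi,1/\psi)\bigr).
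\end{equation}
If $k$ has $q$ elements, the complement of $B(\phi)$ in $\mathcal R$ is $B(1/(\phi^q-\phi))$. If $M=\pi V$, this complement is $B(1/(\pi\phi))$, and $B(\phi)\cap B(\psi)=B(\phi^2+\pi\psi^2)$. This proves (a). The upper bound in (b) is Theorem \ref{teor:width}, and the one in (c) follows from \eqref{eq:collapse} and Lemma \ref{lemma:difference}.

For the lower bound it is enough, by the proof of Lemma \ref{lemma:family} with $m=0$ and $e=n$, to show that the domains \eqref{eq:forest} belong to $\mathcal R$. After an affine change of variables, the valuation of $W(i_0,\ldots,i_j)$ sends a polynomial $\sum_\alpha c_\alpha X^\alpha$ to the lexicographic minimum of the vectors $(v(c_\alpha),\alpha_1,\ldots,\alpha_j)$. Fix finitely many nonzero polynomials, of degree less than $N$. Since $M$ is not principal, the value group has no least positive element. Thus it contains positive elements $\gamma_1,\ldots,\gamma_j$ such that $N\gamma_{l+1}<\gamma_l$ for $l<j$, and such that $N\gamma_1$ is smaller than every positive difference between values of the coefficients. Take $a\in K^n$ with $v(a_l)=\gamma_l$ for $l\leq j$, and whose other coordinates are units. As $k$ is infinite, we can choose their residues so that, in each polynomial, the terms of least value do not cancel. Then the values of the polynomials at $a$ are finite, and they are ordered in the same way as their values in $W(i_0,\ldots,i_j)$. Applying this to numerators and denominators, we see that $W(i_0,\ldots,i_j)\in\mathcal R$.
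\end{proof}

\begin{Rem}
We do not know whether the largest width of a constructible subset of $\Zar_v(F)$ is asymptotic to $n$, to $2n$, or to neither. We also leave open which of the two values occurs in Corollary \ref{cor:ACVF}(b), and whether the bound of Corollary \ref{cor:general} can be made linear in $d$ without assuming that $\Spec D$ is Noetherian.
\end{Rem}

\end{document}
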